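\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\rc}{r_{\mathrm c}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The perturbed hexagonal circle packing:\\ rate of convergence and short-time percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the centers of the hexagonal packing by circles of radius $1/2$ perform independent Brownian motions, and let $\rc(t)$ be their critical radius for percolation at time $t$. Benjamini and Stauffer showed that $\rc(t)$ tends to the critical radius $r_*$ of a Poisson process as $t\to\infty$. We prove that $|\rc(t)-r_*|\le t^{-\alpha/2+o(1)}$, where $\alpha>1$ is the four-arm exponent of continuum percolation. We also prove, without simulation, their conjecture that the packing still percolates for small $t$. In fact, $1/2-\rc(t)$ is positive and of order $\sqrt t$ as $t\to0$.
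\end{abstract}

\section{Introduction}

Denote by $\Pi_0$ the vertex set of the triangular lattice $\mathcal T$ with unit edges. We call its elements \emph{nodes}; their density is $\lambda_0=2/\sqrt3$. Give each node $u$ an independent standard Gaussian vector $\zeta_u\in\mathbb R^2$, so that
$$
\Pi_t=\{u+\sqrt t\,\zeta_u\colon u\in\Pi_0\}
$$
has the law at time $t$ of independent Brownian motions started at the nodes. For a point configuration $\omega$, the \emph{occupied} set $R(\omega,r)$ is the union of the closed balls $B(x,r)$, $x\in\omega$, and its complement is the \emph{vacant} set. Thus $R(\Pi_0,1/2)$ is the hexagonal circle packing. Let $\rc(t)$ be the infimum of the radii $r$ for which $R(\Pi_t,r)$ has an infinite component almost surely. Let $r_*$ be the same quantity for a Poisson process of intensity $\lambda_0$, that is, for the Boolean model~\cite{MR}.

Benjamini and Stauffer~\cite{BS} proved that $\rc(t)\to r_*$ as $t\to\infty$. They give no rate, and we know of none in later work. Our rate is expressed through an exponent of the Boolean model. Write $S(n)=[-n,n]^2$ and $A(m,n)=\{x\colon m\le\|x\|_\infty\le n\}$. A \emph{crossing} of an annulus is a path in it that joins its two boundary components. The annulus \emph{has four arms} if it has four crossings that are alternately occupied and vacant. By planar duality, this is the same as having two crossings of one type that are not joined in the annulus by a path of that type. Let $\pi_4(m,n)$ be the probability that $A(m,n)$ has four arms in the critical Boolean model, and set
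$$
\alpha=\sup\Big\{a<2\colon \sup_{1\le m<n}(n/m)^a\,\pi_4(m,n)<\infty\Big\}.
$$
By scaling, $\alpha$ does not depend on the radius. The following theorem is proved in Section~\ref{sec:large}.

\begin{theorem}\label{thm:rate}
We have $\alpha>1$ and, as $t\to\infty$,
$$
|\rc(t)-r_*|\le t^{-\alpha/2+o(1)}.
$$
In particular, there is an $\eta>0$ such that $|\rc(t)-r_*|\le t^{-1/2-\eta}$ for all large $t$.
\end{theorem}

The predicted value of $\alpha$ is $5/4$, as for site percolation on $\mathcal T$~\cite{SW}. It would make the bound $t^{-5/8+o(1)}$.

The proof in~\cite{BS}, which builds on Sinclair and Stauffer~\cite{SS}, places $\Pi_t$ between Poisson processes of intensities $(1\pm\epsilon)\lambda_0$ on most of the plane. Soft local times~\cite{PT,BHSST} give couplings of the same kind. One cannot expect such inclusions when $\epsilon\ll t^{-1/2}$, because the added intensity is then smaller than the Poisson density fluctuations at scale $\sqrt t$, the scale beyond which $\Pi_t$ remembers the lattice. We go below this level by comparing crossing probabilities directly. Call a quantity \emph{negligible} if it is $O(t^{-k})$ for every $k$.

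\begin{theorem}\label{thm:compare}
Fix $\beta\in(1/2,\alpha/2)$ and $K\ge1$, and let $\epsilon=t^{-\beta}$ and $L=t^K$. Uniformly in $z\in\mathbb R^2$ and in radii with $|r-r_*|\le t^{-1/2}$, the following holds up to a negligible error. The probability that $\Pi_t$ gives an occupied crossing of $z+A(L,4L)$ is at most the probability that a Poisson process of intensity $(1+2\epsilon)\lambda_0$ gives an occupied crossing of $A(2L,3L)$. The same is true for vacant crossings with intensity $(1-2\epsilon)\lambda_0$.
\end{theorem}

We prove this in Section~\ref{sec:compare} by replacing the nodes one at a time with Poisson numbers of points, as in Lindeberg's method. A replacement errs only through \emph{pairs} of pivotal points. In the spirit of Aizenman and Grimmett~\cite{AG}, we show that a very small change of intensity, which acts through single pivotal points, outweighs this error.

For small $t$, Benjamini and Stauffer conjectured that $R(\Pi_t,1/2)$ has an infinite component \cite[Conjecture~1.4]{BS}. They reduced this to a bound on a high-dimensional integral, which they checked by Monte Carlo simulation. We prove the conjecture in Section~\ref{sec:short}.

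\begin{theorem}\label{thm:short}
There are constants $c,t_0>0$ such that, for $0<t<t_0$,
$$
\tfrac12-2\sqrt t\le \rc(t)\le\tfrac12-c\sqrt t .
$$
In particular, for each such $t$, the set $R(\Pi_t,1/2)$ has an infinite component almost surely.
\end{theorem}

We do not claim that the exponent in Theorem~\ref{thm:rate} is optimal. Nor do we prove the inequality $r_*>1/2$, which is assumed in~\cite{BS} to deduce that $R(\Pi_t,1/2)$ has no infinite component for large $t$. Section~\ref{sec:open} returns to both points.

\section{Comparison with a Poisson process}\label{sec:compare}

Let $\PP_\lambda$ be the law of the Poisson process of intensity $\lambda$, and let $\lambda(r)=\lambda_0(r_*/r)^2$ be the critical intensity for radius $r$. The classical bounds $0.52\le\lambda(1/2)\le3.38$ \cite[Chapter~8]{BR} give $1/4<r_*<1$, so in this section and the next we take $r\in[1/4,1]$. The positive constants $c,C$ may change from line to line; by scaling they are uniform in $r$. The standard tools we use are stated in Appendix~\ref{app:standard}.

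Let $p_u\le1/(2\pi t)$ be the density of $u+\sqrt t\zeta_u$. Poisson summation gives, uniformly in $x$,
\begin{equation}\label{eq:intensity}
\sum_{u\in\Pi_0}p_u(x)=\lambda_0+O(e^{-ct}).
\end{equation}

Our first lemma transfers small probabilities from a Poisson process to independent points, inside a region of area $t$. Its proof is a multivariate form of the Charlier--Parseval method of Zacharovas and Hwang~\cite{ZH}. See Han and Niles-Weed~\cite{HN} for related bounds.

\begin{lemma}\label{lem:chi}
Let $\omega$ be the union of a Poisson process and of countably many points with densities $q_i\le1/(2\pi t)$, all independent. Suppose that the total intensity $m(x)$ of $\omega$ is bounded. If the event $E$ depends only on the points in a square $B$ with $\vol(B)\le t$, then for every $\lambda>0$
$$
\PP(\omega\in E)^4\le4\exp\Big(\frac1\lambda\int_B(m-\lambda)^2\Big)\PP_\lambda(E).
$$
\end{lemma}

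\begin{proof}
The exponential is the second moment of $d\PP_m/d\PP_\lambda$ on $B$. By Cauchy--Schwarz it therefore suffices to show that
\begin{equation}\label{eq:chi}
\PP(\omega\in E)^2\le2\PP_m(E).
\end{equation}
Suppose first that there are finitely many points and no Poisson part, and that $E$ depends only on the numbers $n_j$ of points in the cells $B_j$ of a finite partition of $B$. Put $q_{ij}=\int_{B_j}q_i$ and $m_j=\sum_iq_{ij}$, and discard the cells with $m_j=0$. Let $D$ be the density of the law of $(n_j)$ with respect to its law under $\PP_m$.

The Charlier polynomials $c_{j,k}$ are defined by
$$
(1+w/\sqrt{m_j})^n e^{-w\sqrt{m_j}}=\sum_{k\ge0}c_{j,k}(n)\frac{w^k}{\sqrt{k!}},
$$
and form an orthonormal basis for the Poisson law of mean $m_j$. So the coefficients of $D$ in the product basis are the coefficients of the monomials $\prod_jw_j^{k_j}/\sqrt{k_j!}$ in
$$
F(w)=\EE\prod_j(1+w_j/\sqrt{m_j})^{n_j}e^{-w_j\sqrt{m_j}}=\prod_i(1+z_i)e^{-z_i},
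\qquad z_i=\sum_j\frac{q_{ij}w_j}{\sqrt{m_j}}.
$$
These monomials are orthonormal when the $w_j$ are independent standard complex Gaussians. Since $|(1+z)e^{-z}|^2\le e^{|z|^2}$, we get
$$
\|D\|_2^2=\EE|F(w)|^2\le\EE\exp\Big(\sum_i|z_i|^2\Big).
$$
The Hermitian form $\sum_i|z_i|^2$ has eigenvalues $\tau_l\ge0$ with
$$
\sum_l\tau_l=\sum_{i,j}q_{ij}^2/m_j\le\sum_j\max_iq_{ij}\le\frac{\vol(B)}{2\pi t}\le\frac12.
$$
Hence $\|D\|_2^2\le\prod_l(1-\tau_l)^{-1}\le2$, and Cauchy--Schwarz gives~\eqref{eq:chi}.

Every event can be approximated, under both laws at once, by events of this form. A Poisson part is included by conditioning on it and using Jensen's inequality. Finally, $\sum_i\int_Bq_i<\infty$, so keeping only the first $n$ points changes both laws on $B$ by $o(1)$ in total variation as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $0<a<\alpha$ and $\ell>3$. Let $N$ be the number of $z\in\mathbb Z^2\cap S(\ell)$ such that $z+A(3,\ell)$ has four arms. Under $\PP_{\lambda(r)}$ we have $\EE N^k\le C_{k,a}\,\ell^{(2-a)k}$ for every $k\ge1$.
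\end{lemma}

\begin{proof}
Fix $z_1,\dots,z_k$, and put $D_{ij}=\|z_i-z_j\|_\infty$ and $d_i=\min(\ell,\min_{j<i}D_{ij})$. From the interval $[3,d_i/4]$, which may be empty, remove $(D_{ij}/2,2D_{ij})$ for every $j>i$. The remaining radii describe at most $k$ annuli centered at $z_i$. The product of their ratios of outer to inner radius is at least $4^{-k}d_i/12$.

Any two of the annuli so obtained, for the same or for different $i$, are at distance at least $3$. Their four-arm events are therefore independent. If all the $z_i$ are counted by $N$, then all these events occur, which has probability at most $C_{k,a}\prod_i(1+d_i)^{-a}$. Now sum over $z_k,z_{k-1},\dots,z_1$ in this order. Since $a<2$, each sum contributes at most $C_{k,a}\ell^{2-a}$.
\end{proof}

For the rest of the section we are in the setting of Theorem~\ref{thm:compare}. Let $E$ be one of the two increasing events
$$
\{z+A(L,4L)\text{ has an occupied crossing}\},\qquad\{z+A(L,4L)\text{ has no vacant crossing}\}.
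$$
Fix a node $u\in z+A(3L/2,7L/2)$. Let each other node $v$ independently emit $N_v$ independent points with density $p_v$, where $N_v$ is either equal to $1$ or Poisson with mean $1\pm\epsilon$. Let $\omega_j$ be the resulting configuration when $u$ emits exactly $j$ points, and define
$$
\delta_j=\PP(\omega_{j+1}\in E)-\PP(\omega_j\in E)\ge0.
$$
The next lemma says that $\PP(\omega_j\in E)$ is almost linear in $j$.

\begin{lemma}\label{lem:linear}
For $0\le j\le\log t$ we have $(1-\epsilon)\delta_j\le\delta_{j+1}\le(1+\epsilon)\delta_j$, up to negligible additive errors that are uniform in all the choices above.
\end{lemma}

\begin{proof}
We first show that pivotal locations near $u$ are sparse. Put $\ell=\sqrt t/5$ and $U=B(u,2\sqrt t\log t)$. Let $W(\omega)$ be the union of the unit squares $z'+S(1/2)$, $z'\in\mathbb Z^2$, that meet $U$ and for which $z'+A(3,\ell)$ has four arms in $\omega$. Writing $\omega+x$ for $\omega\cup\{x\}$, we have
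\begin{equation}\label{eq:pivotal}
x\in U,\quad\omega\notin E,\quad\omega+x\in E\quad\Longrightarrow\quad x\in W(\omega)\cap W(\omega+x).
\end{equation}
Indeed, let $x\in z'+S(1/2)$. The annulus $z'+A(3,\ell)$ lies in $z+A(L,4L)$ and avoids $B(x,r)$. A crossing that is created or destroyed by $x$ traverses this annulus on its way to $B(x,r)$ and again on its way out. If the first and last passages were joined in the annulus by a path of their type, then $x$ would not affect $E$.

We claim that, for $j\le\log t+2$ and outside an event of negligible probability,
\begin{equation}\label{eq:sparse}
\vol(W(\omega_j))+|\omega_j\cap W(\omega_j)|\le\frac{\epsilon t}{\log^3t}.
\end{equation}
Choose $2\beta<a'<a<\alpha$, and cover the relevant $z'$ by $C\log^2t$ integer translates of $S(\ell)$. Consider the event that a given translate contains more than $\ell^{2-a'}$ points $z'$ with four arms, or a $z'$ whose unit square holds more than $\log t$ points. Under $\PP_{\lambda(r)}$ it has negligible probability, by Lemma~\ref{lem:moments} and the Poisson tail. It depends only on a square of area $(4\ell+2)^2\le t$. By~\eqref{eq:intensity}, the intensity of $\omega_j$ is $\lambda(r)+O(t^{-1/2})$, so Lemma~\ref{lem:chi} shows that the probability is negligible for $\omega_j$ too. Since $a'/2>\beta$, this proves~\eqref{eq:sparse}.

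Now let $x,y$ be two further independent points with density $p_u$. Then
$$
\delta_j=\PP(\omega_j\notin E,\ \omega_j+x\in E),\qquad
\delta_{j+1}=\PP(\omega_j+y\notin E,\ \omega_j+y+x\in E).
$$
Let $q$ be the conditional probability of the first event given $\omega_j$. By monotonicity,
$$
\delta_j-\delta_{j+1}\le\PP(\omega_j\notin E,\ \omega_j+x\in E,\ \omega_j+y\in E)=\EE q^2.
$$
When~\eqref{eq:sparse} holds, \eqref{eq:pivotal} gives $q\le\PP(x\notin U)+\vol(W(\omega_j))/(2\pi t)\le\epsilon$. As $\EE q=\delta_j$, the lower bound follows.

For the upper bound, call a point of $\omega'=\omega_j+x+y$ \emph{essential} if $\omega'\in E$ and deleting the point destroys $E$. Then
$$
\delta_{j+1}=\PP(x\text{ is essential}),\qquad\delta_{j+1}-\delta_j\le\PP(x\text{ and }y\text{ are essential}).
$$
We use the fact that $y$ is nearly exchangeable with many other points. Let $V$ be the set of nodes $v\ne u$ with $\|v-u\|_2\le\sqrt t/\log t$ and $N_v\ge1$. By a Chernoff bound, $|V|\ge t/\log^2t$ outside an event of negligible probability. Condition on all the $N_v$, and let $y_v$ be the first point emitted by $v\in V$. The probability that $y$ or $y_v$ falls outside $U$ is negligible. When both lie in $U$,
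$$
\frac{p_u(y)p_v(y_v)}{p_u(y_v)p_v(y)}=\exp\Big(\frac{(u-v)\cdot(y-y_v)}t\Big)\le e^4.
$$
Exchanging $y$ and $y_v$ does not change $\omega'$. So, conditionally and up to a negligible error,
$$
\PP(x,y\text{ are essential})\le e^4\,\PP(x,y_v\text{ are essential and }y_v\in U).
$$
Average this over $v\in V$ and remove the conditioning. The configuration $\omega'$ has the law of $\omega_{j+2}$. By~\eqref{eq:pivotal} and~\eqref{eq:sparse}, the fraction of $v\in V$ for which $y_v$ is essential and in $U$ is at most $1/\log t$, outside an event of negligible probability, even after division by $\epsilon$. Hence
$$
\delta_{j+1}-\delta_j\le\frac{e^4\epsilon}{\log t}\,\delta_{j+1}
$$
up to a negligible error, which gives the upper bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:compare}}]
Let $N$ be an independent Poisson variable with mean $\mu=1\pm\epsilon$. Then
$$
\PP(\omega_N\in E)-\PP(\omega_1\in E)=\sum_{j\ge0}\PP(N>j)\delta_j-\delta_0,
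\qquad
\sum_{j\ge0}\PP(N>j)s^j=\frac{e^{\mu(s-1)}-1}{s-1}.
$$
For $s=1\pm\epsilon$, the terms with $j>\log t$ are negligible in both sums. The second sum is at least $1$ for $(\mu,s)=(1+\epsilon,1-\epsilon)$, and at most $1$ for $(\mu,s)=(1-\epsilon,1+\epsilon)$. So Lemma~\ref{lem:linear} gives the following, up to negligible errors. Replacing the single point of $u$ by $N$ points does not decrease the probability of $E$ if $\mu=1+\epsilon$, and does not increase it if $\mu=1-\epsilon$.

Start from $\Pi_t$ and make this replacement successively at the $O(t^{2K})$ nodes of $z+A(3L/2,7L/2)$. Use $\mu=1+\epsilon$ for occupied crossings and $\mu=1-\epsilon$ for vacant crossings. In both cases the probability of a crossing of $z+A(L,4L)$ drops by at most a negligible amount. Such a crossing contains a crossing of $z+A(2L,3L)$. With negligible probability, some node that was not replaced comes within distance $1$ of this smaller annulus. The replaced nodes produce a Poisson process whose intensity within that distance is $\mu\lambda_0$ up to a negligible error, by~\eqref{eq:intensity}. Monotonicity in the intensity completes the proof.
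\end{proof}

\section{Large time}\label{sec:large}

We need two facts about the Boolean model. The first is known for lattice percolation. We adapt the arguments of Garban \cite[Appendix~B]{SSG} and of van den Berg and Nolin~\cite{BN}.

\begin{lemma}\label{lem:alpha}
We have $\alpha>1$.
\end{lemma}

\begin{proof}
Work under $\PP_{\lambda(r)}$, write $R$ for the occupied set, and let $m\ge1$ and $n\ge20m$. Let $Z$ be the number of components of $R\cap S(2n)$ that meet both $S(n)$ and $\partial S(2n)$. Different components use disjoint sets of balls, so Lemma~\ref{lem:rsw} and the BK inequality give $\EE Z^2\le C$. Enlarging $R$ in the interior of $S(n)$ creates no new crossing of $A(n,2n)$, and so can only decrease $Z$.

Tile the plane by the blocks $B_z=z+S(3m)$, $z\in6m\mathbb Z^2$, and let $I=6m\mathbb Z^2\cap S(n/2)$. For $z\in I$, let $Z_z^0$ and $Z_z^1$ be the values of $Z$ after making the interior of $z+S(m)$ vacant, or all of $z+S(m)$ occupied, respectively. Both are decreasing functions of the points in $B_z$. Moreover $Z^0_z\ge Z^1_z$, with strict inequality if $z+A(m,3n)$ has four arms.

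Let $O_z$ and $V_z$ be the events that $z+A(m,2m)$ contains an occupied, respectively vacant, circuit around $z$. We have $Z=Z_z^1$ on $O_z$ and $Z=Z_z^0$ on $V_z$. The Harris inequality, applied to the points in $B_z$ with the others fixed, gives
$$
\pi_4(m,3n)\le\EE Z_z^0-\EE Z_z^1\le\EE[Z\mid V_z]-\EE[Z\mid O_z]=\EE[Z\chi_z],
$$
where $\chi_z=\mathbf 1_{V_z}/\PP(V_z)-\mathbf 1_{O_z}/\PP(O_z)$. The variable $\chi_z$ has mean zero, depends only on $B_z$, and is bounded by Lemma~\ref{lem:rsw}.

Reveal blocks one at a time. At each step take a block within distance $1$ of $\partial S(2n)$, or of the part of $R\cap S(2n)$ already known to be connected to $\partial S(2n)$. When no such block is left, $Z$ is known. Let $Y_z$ indicate that $B_z$ is revealed. For $z\in I$ this requires an occupied crossing of $z+A(4m,n)$, so $\EE Y_z\le C(m/n)^c$.

Unrevealed blocks keep their original law, so $\EE[Z\chi_z]=\EE[Z\chi_zY_z]$. Also, $\sum_{z\in I}\chi_zY_z$ is the final value of a martingale, and its second moment is at most $C\sum_{z\in I}\EE Y_z$. By Cauchy--Schwarz,
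$$
|I|\,\pi_4(m,3n)\le C\big(|I|(m/n)^c\big)^{1/2}.
$$
Since $|I|$ is of order $(n/m)^2$, we get $\pi_4(m,3n)\le C(m/n)^{1+c/2}$.
\end{proof}

The second fact is that the critical window is polynomially small. This is a standard use of the OSSS inequality; compare~\cite{DRT,LPY}.

\begin{lemma}\label{lem:window}
Let $0<\epsilon<1/2$ and $L\ge1$. At intensity $(1-\epsilon)\lambda(r)$, the annulus $A(2L,3L)$ has an occupied crossing with probability at most $C\exp(-c\epsilon L^c)$. The same bound holds for a vacant crossing at intensity $(1+\epsilon)\lambda(r)$.
\end{lemma}

\begin{proof}
Fix the type of crossing and let $\theta(\lambda)$ be its probability, for $\lambda$ between $\lambda(r)$ and the stated intensity. Choose $s$ uniformly in $[2L,3L]$. Revealing one unit square at a time, explore the components of that type in the annulus that meet $\partial S(s)$. This decides whether there is a crossing. By Lemma~\ref{lem:rsw} and monotonicity, a square at distance $d$ from $\partial S(s)$ is revealed with probability at most $C(1+d)^{-c}$. After averaging over $s$, this is at most $CL^{-c}$.

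The influence of a unit square $J$ is at most twice the probability that emptying $J$ changes the outcome. Apply the Margulis--Russo formula while the intensity in $J$ rises from $0$ to $\lambda$. The intermediate laws have density at most $e^\lambda$ with respect to $\PP_\lambda$, so the influence is at most $2\lambda e^\lambda\int_J\PP_\lambda(x\text{ is pivotal})\,dx$. The OSSS inequality now gives $\theta(1-\theta)\le CL^{-c}|\theta'|$. Integrate this from $\lambda(r)$, where $\theta\le1-c$ by Lemma~\ref{lem:rsw}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rate}}]
Fix $\beta\in(1/2,\alpha/2)$, which is possible by Lemma~\ref{lem:alpha}, and let $\epsilon=t^{-\beta}$. Define $r_-<r_*<r_+$ by $\lambda(r_\mp)=(1\pm4\epsilon)\lambda_0$. Then $|r_\pm-r_*|\le C\epsilon$, so it suffices to prove that $r_-\le\rc(t)\le r_+$ for large $t$. We treat occupied paths at radius $r_-$ and vacant paths at radius $r_+$ together.

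Take $L=t^K$, with $K$ so large that the bound in Lemma~\ref{lem:window} tends to $0$. Call a site $z\in L\mathbb Z^2$ \emph{bad} if $\Pi_t$ gives a crossing of $z+A(L,4L)$ of the type considered. We have $(1+2\epsilon)\lambda_0\le(1-\epsilon)\lambda(r_-)$ and $(1-2\epsilon)\lambda_0\ge(1+\epsilon)\lambda(r_+)$. By Theorem~\ref{thm:compare}, each site is therefore bad with probability $o(1)$, uniformly.

Call a node \emph{fast} if it moves further than $L$. If $z$ is bad, then either (i) there is such a crossing after all fast nodes are deleted, or (ii) a fast node ends in $z+S(5L)$. The expected number of nodes as in (ii) is negligible. So there is a $\gamma=o(1)$ that bounds both this expectation and the probability of (i).

Consider sites at mutual $\ell_\infty$ distance at least $13L$. Their events (i) are independent. Their events (ii) require distinct nodes, so any $k$ of these occur with probability at most $\gamma^k$. Thus $k$ such sites are all bad with probability at most $(2\sqrt\gamma)^k$. Any $n$ sites include $n/169$ such sites, so for large $t$ they are all bad with probability at most $10^{-n}$.

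A path of the type considered with $\ell_\infty$ diameter greater than $10L$ makes $z$ bad whenever it meets $z+S(L/2)$. Counting self-avoiding paths of sites, with eight neighbors per site, shows that $S(2n)$ contains a path of that type and of diameter at least $n$ with probability exponentially small in $n$. At radius $r_-$, this rules out an infinite occupied component. At radius $r_+$, duality and Borel--Cantelli show that, for all large $k$, the rectangles $[0,2^{k+1}]\times[0,2^k]$ and $[0,2^k]\times[0,2^{k+1}]$ have occupied crossings in the long direction. These join into an infinite component.
\end{proof}

\section{Short time}\label{sec:short}

To first order, an edge $uv$ of $\mathcal T$ has length $1+\sqrt t\,X_{uv}$ at time $t$, where
\begin{equation}\label{eq:X}
X_{uv}=\zeta_u\cdot(u-v)+\zeta_v\cdot(v-u).
\end{equation}
Call the edge \emph{closed} if $X_{uv}>0$. A \emph{dual path} of length $n$ is a sequence of distinct triangles $\Delta_0,\dots,\Delta_n$ of $\mathcal T$ in which $\Delta_{i-1}$ and $\Delta_i$ share an edge $e_i$. It is closed if all the $e_i$ are closed. Theorem~\ref{thm:short} will follow from a Peierls estimate.

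\begin{proposition}\label{prop:peierls}
The expected number of closed dual paths starting at a given triangle is finite.
\end{proposition}

We first bound the probability of a path by a product of operators on functions of one variable. Summed over all non-backtracking paths, this bound narrowly fails to be enough: we only get a spectral radius of at most $1.0033$. We then gain slightly more than this excess from four patterns that a self-avoiding path cannot contain.

The \emph{pivot} of $\Delta_i$, $0<i<n$, is the common endpoint of $e_i$ and $e_{i+1}$. A \emph{run} is a maximal block of consecutive equal pivots. A run of length $k$ involves $k+1$ of the edges $e_i$ and $k+2$ of the triangles, all containing its pivot, so $k\le4$. Consecutive runs share one edge, which joins their pivots. The \emph{word} of the path is the sequence of its run lengths. At most six paths from a given triangle have the same word. Call a word in the letters $1,2,3,4$ \emph{admissible} if it contains none of
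$$
1412,\quad1413,\quad2141,\quad3141
$$
as a block of consecutive letters.

\begin{lemma}\label{lem:words}
The word of a dual path is admissible once its first and last letters are deleted.
\end{lemma}

\begin{proof}
Suppose that five consecutive runs have lengths $k,1,4,1,l$ and pivots $v_1,\dots,v_5$. The middle run involves all six triangles around $v_3$. The first of them is $v_1v_2v_3$ and the last is $v_3v_4v_5$. These two share the only edge at $v_3$ that the path does not cross, so $v_1=v_5$. The first and fifth runs then involve $(k+2)+(l+2)$ distinct triangles around this node. Hence $k=l=1$.
\end{proof}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. Norms and inner products below are those of $L^2(\nu)$, where $\nu$ is the probability measure $2\Phi(x)\varphi(x)\,dx$. We write $\nu(\psi)=\int\psi\,d\nu$. For a standard Gaussian vector $\zeta$, put $\xi_i=\zeta\cdot(\cos\frac{i\pi}3,\sin\frac{i\pi}3)$. Define
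$$
M_k\psi(x)=\EE\big[\Phi(\xi_1)\cdots\Phi(\xi_k)\psi(\xi_k)\bigm|\xi_0=x\big],\qquad
Q\psi(x)=\frac1{\Phi(x)}\int_{-x}^\infty\psi(y)\varphi(y)\,dy .
$$
These operators preserve positivity. They are self-adjoint, by Fubini's theorem for $Q$ and because $(\xi_0,\dots,\xi_k)$ has the same law as its reversal for $M_k$. Also $Q1=1$, so $\nu(Q\psi)=\nu(\psi)$. For a word $w=k_1\cdots k_n$, let
$$
\psi_w=M_{k_1}Q\,M_{k_2}Q\cdots M_{k_n}Q\,1,\qquad\psi_\emptyset=1.
$$

\begin{lemma}\label{lem:unroll}
A dual path with word $w$ is closed with probability at most $\frac12\nu(\psi_w)$.
\end{lemma}

\begin{proof}
Modify the variables $X_{e_i}$ in~\eqref{eq:X} as follows. For each run, use one fresh copy of the Gaussian vector of its pivot in all the edges of that run. Give every remaining term its own fresh copy. Variances, and covariances within a run, do not change. All other covariances become $0$.

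Originally, two distinct edges have positive covariance only if they meet at angle $\pi/3$, that is, if they are sides of one triangle. As the $\Delta_i$ are distinct, two such edges of the path are consecutive, and so lie in one run. Thus no covariance has decreased. By Slepian's inequality, neither has the probability that all the variables are positive.

After the modification, the pivot terms of a run of length $k$ form an independent copy of $(\xi_0,\dots,\xi_k)$. An edge that lies in only one run contributes a factor $\Phi(\xi_i)$. An edge shared by two runs requires the last term of one run and the first term of the next to have a positive sum. Integrating from the last run back to the first gives the probability $\int\Phi\,\psi_w\,\varphi=\frac12\nu(\psi_w)$.
\end{proof}

Put $M=M_1+M_2+M_3+M_4$, $f_k=M_k1$ and $f=M1$. These functions are explicit, and $f$ is close to $1$. The following bounds are proved in Appendix~\ref{app:numbers}.

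\begin{lemma}\label{lem:numbers}
We have $f\le1.05$, $\nu(f)\le1.0015$ and $\|f-\nu(f)\|^2\le0.0034$. Moreover,
$$
\|f_1\|\le0.592,\quad f_2+f_3\le0.65,\quad\nu(f_2+f_3)\ge0.392,\quad\nu(f_4)\ge0.0288,\quad\|f_4\|\le0.073.
$$
\end{lemma}

By the Schur test, $\|M\|\le\sup f\le1.05$. The spectrum of $Q$ can be found exactly. In the variable $s=\Phi(x)$, the operator $Q$ maps $(1-s)^n$ to $s^n/(n+1)$. The orthogonal polynomials in $s$ are therefore a basis of eigenfunctions, with eigenvalues
\begin{equation}\label{eq:spectrum}
1,\ -\tfrac12,\ \tfrac13,\ -\tfrac14,\ \dots
\end{equation}
In particular, $QM$ is compact. Let $\rho$ be its spectral radius.

\begin{lemma}\label{lem:eigen}
Suppose that $\rho\ge1$. Then $\rho\le1.0033$, and there is an $h\ge0$ with $QMh=\rho h$, $\nu(h)=1$ and $\|h-1\|\le0.062$.
\end{lemma}

\begin{proof}
The Krein--Rutman theorem gives an eigenfunction $h\ge0$ with $\nu(h)=1$. Let $P$ be the orthogonal projection onto the space $H$ of functions of mean zero, and put $y=h-1\in H$. The equation $Mh=\rho Q^{-1}h$ splits into
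$$
\rho=\nu(f)+\langle Pf,y\rangle\qquad\text{and}\qquad(\rho Q^{-1}-PM)y=Pf.
$$
By~\eqref{eq:spectrum}, the self-adjoint operator $\rho Q^{-1}$ on $H$ has no spectrum in $(-2,3)$. Hence the self-adjoint operator $\rho Q^{-1}-PM$ on $H$ has none in $(-0.95,1.95)$. It follows that $\|y\|\le\|Pf\|/0.95\le0.062$ and $\langle Pf,y\rangle\le\|Pf\|^2/1.95\le0.0018$.
\end{proof}

Next we bound from below the weight of the block $141$.

\begin{lemma}\label{lem:block}
For $\psi,\chi\ge0$ we have $\langle Q\chi,\,M_1QM_4QM_1Q\psi\rangle\ge0.0072\,\nu(\chi)\nu(\psi)$.
\end{lemma}

\begin{proof}
The function $\Phi\cdot Q\psi$ is nondecreasing, and its mean under the standard normal law is $\nu(\psi)/2$. The same then holds for $M_1Q\psi$. Averaging a nondecreasing function over a half-line $(-x,\infty)$ gives at least its mean, so $QM_1Q\psi\ge\nu(\psi)/2$ everywhere. The inner product equals $\langle QM_1Q\chi,\,M_4QM_1Q\psi\rangle$, which is thus at least $\frac14\nu(f_4)\nu(\chi)\nu(\psi)$.
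\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:peierls}}]
Let $G_n$ be the sum of $\psi_w$ over the admissible words of length at most $n$, and put $s_n=\nu(G_n)$. Apply Lemma~\ref{lem:unroll} to each path without its first and last runs. By Lemma~\ref{lem:words}, it then suffices to show that $s_n$ is bounded. This is clear if $\rho<1$. So suppose that $\rho\ge1$ and $s_n\to\infty$, and put $a_n=\langle G_n,h\rangle$. Deleting the first letter of a word preserves admissibility, so
\begin{equation}\label{eq:recursion}
G_n\le G_{n+1}\le1+MQG_n,\qquad a_n\le a_{n+1}\le1+\rho a_n .
\end{equation}

We first show that $G_n/s_n$ is roughly constant. By~\eqref{eq:recursion} and~\eqref{eq:spectrum},
$$
\|G_n\|\le1+1.05\|QG_n\|,\qquad\|QG_n\|^2\le\tfrac34s_n^2+\tfrac14\|G_n\|^2.
$$
For large $n$ these give $\|QG_n\|\le1.018s_n$ and $\|G_n-s_n\|\le0.38s_n$. Therefore
\begin{equation}\label{eq:as}
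|a_n-s_n|=|\langle G_n-s_n,h-1\rangle|\le0.024s_n.
\end{equation}
Let $x_k$ be the fraction of $s_n$ that comes from words beginning with $k$. Then $x_1+\dots+x_4=1-1/s_n$ and $x_ks_n\le\nu(M_kQG_n)\le\|f_k\|\,\|QG_n\|$. So for large $n$ we have $x_1\le0.604$, $x_4\le0.075$, and
\begin{equation}\label{eq:fraction}
x_2+x_3+0.37x_1\ge0.54.
\end{equation}

Now $MQG_{n+3}$ is the sum of $\psi_{kw'}$ over all letters $k$ and all admissible $w'$ of length at most $n+3$. This sum includes every nonempty admissible word of length at most $n+4$. It also includes the following distinct inadmissible words, where $w$ is admissible of length at most $n$:
\begin{itemize}
\item $141w$, if $w$ begins with $2$ or $3$;
\item $2141w$ and $3141w$, if $w$ begins with $1$.
\end{itemize}
Since $h=Q(Mh/\rho)$ and $\nu(h)=1$, Lemma~\ref{lem:block} gives $\langle\psi_{141w},h\rangle\ge0.0072\,\nu(\psi_w)$. For the other two words, use that lemma with $\chi=(M_2+M_3)h$. The standard deviation of $f_2+f_3$ is at most $0.325$, so
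$$
\nu(\chi)=\langle f_2+f_3,h\rangle\ge0.392-0.325\cdot0.062\ge0.37 .
$$
Thus $\langle\psi_{2141w}+\psi_{3141w},h\rangle\ge0.37\cdot0.0072\,\nu(\psi_w)$. Summing over $w$ and using~\eqref{eq:fraction} and~\eqref{eq:as}, we obtain
$$
1+\rho a_{n+3}-a_{n+4}\ge0.0072\cdot0.54\,s_n\ge0.0037a_n.
$$
By~\eqref{eq:recursion} and Lemma~\ref{lem:eigen}, the left side is at most $1+(\rho-1)a_{n+3}\le2+0.0034a_n$. So $a_n$ is bounded, which contradicts~\eqref{eq:as}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:short}}]
For $s\ge0$, call an edge $uv$ \emph{$s$-closed} if $X_{uv}>-s(1+\|\zeta_u-\zeta_v\|_2^2)$. Let $b_n(s)$ be the probability that a given triangle starts an $s$-closed dual path of length $n$. The sequence $b_n(0)$ is nonincreasing, and it is summable by Proposition~\ref{prop:peierls}. Hence $nb_n(0)\to0$. For fixed $n$, we have $b_n(s)\to b_n(0)$ as $s\downarrow0$.

Tile the plane by squares of side $n$. Call a square bad if some triangle meeting its boundary starts an $s$-closed dual path of length $n$. This has probability at most $Cnb_n(s)$. The range of dependence, counted in squares, is bounded uniformly in $n$ and $s$. So we can fix $n$, and then $s>0$, such that any $k$ squares are all bad with probability at most $10^{-k}$.

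An $s$-closed dual circuit of length greater than $n$ makes bad every square whose boundary it meets. Counting paths of bad squares and using Borel--Cantelli, we see that almost surely only finitely many $s$-closed dual circuits surround the origin. The edges that are not $s$-closed therefore contain an infinite cluster. If $\sqrt t\le s$, the length of such an edge at time $t$ is
$$
\|u-v+\sqrt t(\zeta_u-\zeta_v)\|_2\le1+\sqrt t\,X_{uv}+\tfrac t2\|\zeta_u-\zeta_v\|_2^2\le1-s\sqrt t.
$$
Thus $\rc(t)\le\frac12-\frac s2\sqrt t$.

For the lower bound let $r=\frac12-2\sqrt t$. The balls of two distinct nodes $u,v$ meet with probability at most $q_{uv}=\exp(-(\|u-v\|_2-2r)^2/(4t))$. Along a sequence of distinct nodes, the odd steps are independent, and so are the even steps. Hence the sequence gives a chain of intersecting balls with probability at most the product of $\sqrt{q_{uv}}$ over its steps. As $t\to0$ we have $\sum_{v\ne u}\sqrt{q_{uv}}\to6e^{-2}<1$, so for small $t$ there is no infinite chain.
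\end{proof}

\section{Open problems}\label{sec:open}

In Lemma~\ref{lem:linear}, $\delta_{j+1}-\delta_j$ is the difference of two probabilities: that both new points are needed for $E$, and that each of them alone creates $E$. We bounded the two separately. The expected symmetry between occupied and vacant sets in the scaling limit suggests that they cancel to leading order. Since the pair correlation of $\Pi_t$ at bounded distances differs from the Poisson one by order $1/t$, we ask the following.

\begin{question}
Does $t(\rc(t)-r_*)$ have a finite nonzero limit as $t\to\infty$? If so, what is its sign?
\end{question}

The set $R(\Pi_t,1/2)$ percolates for small $t$ by Theorem~\ref{thm:short}. For large $t$, it does not percolate if $r_*>1/2$, and it does if $r_*<1/2$. The Monte Carlo estimate of Balister, Bollob\'as and Walters~\cite{BBW} for $\lc=\lambda(1/2)$ gives $r_*\approx0.558$. What remains to establish a phase transition in $t$ is thus a question about the Boolean model alone.

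\begin{question}
Can one prove $\lc>2/\sqrt3$ without simulation?
\end{question}

\begin{thebibliography}{99}

\bibitem{ATT} D.~Ahlberg, V.~Tassion, and A.~Teixeira. Sharpness of the phase transition for continuum percolation in $\mathbb R^2$. \emph{Probab. Theory Related Fields}, 172:525--581, 2018.

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.}, 63:817--835, 1991.

\bibitem{BBW} P.~Balister, B.~Bollob\'as, and M.~Walters. Continuum percolation with steps in the square or the disc. \emph{Random Structures Algorithms}, 26:392--403, 2005.

\bibitem{BS} I.~Benjamini and A.~Stauffer. Perturbing the hexagonal circle packing: a percolation perspective. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49:1141--1157, 2013. Numbering as in arXiv:1104.0762.

\bibitem{BN} J.~van den Berg and P.~Nolin. On the four-arm exponent for 2D percolation at criticality. arXiv:2008.01606.

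\bibitem{BHSST} O.~Blondel, M.~Hil\'ario, R.~dos Santos, V.~Sidoravicius, and A.~Teixeira. Random walk on random walks: higher dimensions. arXiv:1709.01253.

\bibitem{BR} B.~Bollob\'as and O.~Riordan. \emph{Percolation}. Cambridge University Press, 2006.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi, and V.~Tassion. Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. arXiv:1805.00695.

\bibitem{HN} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.

\bibitem{KR} M.G.~Krein and M.A.~Rutman. Linear operators leaving invariant a cone in a Banach space. \emph{Uspekhi Mat. Nauk}, 3:3--95, 1948.

\bibitem{LPY} G.~Last, G.~Peccati, and D.~Yogeshwaran. Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

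\bibitem{MR} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm, and R.~Servedio. Every decision tree has an influential variable. In \emph{Proc. 46th FOCS}, pages 31--39, 2005.

\bibitem{Owen} D.B.~Owen. Tables for computing bivariate normal probabilities. \emph{Ann. Math. Statist.}, 27:1075--1090, 1956.

\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. arXiv:1212.1605.

\bibitem{SSG} O.~Schramm and S.~Smirnov, with an appendix by C.~Garban. On the scaling limits of planar percolation. \emph{Ann. Probab.}, 39:1768--1814, 2011.

\bibitem{SS} A.~Sinclair and A.~Stauffer. Mobile geometric graphs, and detection and communication problems in mobile wireless networks. arXiv:1005.1117.

\bibitem{Sl} D.~Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.}, 41:463--501, 1962.

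\bibitem{SW} S.~Smirnov and W.~Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.}, 8:729--744, 2001.

\bibitem{ZH} V.~Zacharovas and H.-K.~Hwang. A Charlier--Parseval approach to Poisson approximation and its applications. \emph{Lith. Math. J.}, 50:88--119, 2010.

\end{thebibliography}

\appendix

\section{Standard results}\label{app:standard}

\begin{lemma}[Box crossing, {\cite[Theorem~1.1]{ATT}}]\label{lem:rsw}
In the critical Boolean model, for each $\kappa>0$, the probability of an occupied left-right crossing of $[0,\kappa n]\times[0,n]$ is bounded away from $0$ and $1$ for $n\ge1$. Consequently, for each $\kappa>1$ and each type, $A(n,\kappa n)$ contains a circuit of that type around the origin with probability bounded below. Also, for $1\le m<n$, the annulus $A(m,n)$ has a crossing of a given type with probability at most $C(m/n)^c$.
\end{lemma}

\begin{lemma}[Harris, BK and Margulis--Russo, see~\cite{MR,LP}]
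Consider a Poisson process in a bounded region. Bounded increasing functions of it are nonnegatively correlated. The probability that $k$ disjoint sets of its points each give an occupied crossing of a fixed annulus is at most the $k$th power of the crossing probability. For an increasing event $E$, the derivative of $\PP(E)$ with respect to the intensity on a set $J$ is $\int_J\PP(x\text{ is pivotal})\,dx$, where $x$ is pivotal if $\omega\notin E$ and $\omega+x\in E$.
\end{lemma}

\begin{lemma}[OSSS inequality~\cite{OSSS}, see also~\cite{DRT}]
Suppose that a randomized algorithm decides an event $E$ depending on finitely many independent coordinates, and reveals each coordinate with probability at most $\delta$. Then $\PP(E)(1-\PP(E))\le\delta\sum_i\mathrm{Inf}_i$. Here the influence $\mathrm{Inf}_i$ is the probability that resampling coordinate $i$ changes $\mathbf 1_E$.
\end{lemma}

\begin{lemma}[Slepian~\cite{Sl}]
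If $X$ and $Y$ are centered Gaussian vectors with equal variances and $\EE X_iX_j\le\EE Y_iY_j$ for all $i,j$, then $\PP(\min_iX_i>0)\le\PP(\min_iY_i>0)$.
\end{lemma}

\begin{lemma}[Krein--Rutman~\cite{KR}]
A compact positivity-preserving operator on $L^2$ with spectral radius $\rho>0$ has a nonnegative eigenfunction with eigenvalue $\rho$.
\end{lemma}

\section{Proof of Lemma~\ref{lem:numbers}}\label{app:numbers}

\paragraph{Formulas.}
For standard normal variables $Z_1,Z_2$ with correlation $\varrho$, we have~\cite{Owen}
\begin{equation}\label{eq:owen}
\PP(Z_1<b,\ Z_2<-b)=\frac1\pi\int_0^{\sqrt{(1+\varrho)/(1-\varrho)}}\frac{e^{-b^2(1+y^2)/2}}{1+y^2}\,dy.
\end{equation}
Indeed, both sides vanish at $\varrho=-1$ and have the same derivative in $\varrho$. Given $\xi_0=x$, the variable $\xi_1$ is normal with mean $x/2$ and variance $3/4$, and $\xi_2=\xi_1-x$, $\xi_3=-x$, $\xi_4=-\xi_1$. Hence
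$$
f_1(x)=\Phi(x/\sqrt7),\qquad f_2=g,\qquad f_3=\bar\Phi g,\qquad f_4=\bar\Phi\tilde g,
$$
where $g(x)$ is~\eqref{eq:owen} with $b=x/\sqrt7$ and $\varrho=3/7$. Explicitly,
$$
g(x)=\frac1\pi\int_0^{\sqrt{5/2}}\frac{e^{-x^2(1+y^2)/14}}{1+y^2}\,dy,\qquad
\tilde g(x)=\EE\big[(\Phi\bar\Phi)(\xi_1)\,\Phi(\xi_1-x)\bigm|\xi_0=x\big].
$$
Taking $\varrho=0$ in~\eqref{eq:owen} shows that $4\Phi\bar\Phi$ is an average of functions $e^{-sx^2/2}$ with $s\in[1,2]$. With $\kappa=(1+3s/4)^{-1}$, a Gaussian integration gives
$$
\EE\big[e^{-s\xi_1^2/2}\Phi(\xi_1-x)\bigm|\xi_0=x\big]=\sqrt\kappa\,e^{-\kappa sx^2/8}\,\bar\Phi\Big(\frac{(2-\kappa)x}{\sqrt{4+3\kappa}}\Big).
$$
It follows that $\tilde g$ is an average of functions
\begin{equation}\label{eq:mixture}
g_*\,e^{-ax^2}\bar\Phi(\gamma x),\qquad\tfrac1{14}\le a\le\tfrac1{10},\quad0.597\le\gamma\le0.702,
\end{equation}
where $g_*=2\tilde g(0)=\frac12-g(0)=0.17950\ldots$

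\paragraph{Means.}
We have $\nu(f_k)=2\EE[\Phi(\xi_0)\cdots\Phi(\xi_k)]$. The arcsine formulas for Gaussian orthants in dimensions two and three give
$$
\nu(f_1)=2\nu(f_2)=\tfrac12+\tfrac1\pi\arcsin\tfrac14=0.58043\ldots,
$$
$$
\|f_1\|^2=\tfrac14+\tfrac1{2\pi}\big(2\arcsin\tfrac14+\arcsin\tfrac18\big)<0.3504.
$$
The probability density $6\Phi\bar\Phi\varphi$ is a mixture of centered normal densities with variances $v=1/(1+s)\in[\frac13,\frac12]$. Integration by parts gives its variance, $\EE v=1-\sqrt3/\pi$. With $v'$ an independent copy of $v$,
\begin{align*}
\nu(f_3)&=2\EE[(\Phi\bar\Phi g)(\xi_0)]=\frac1{12}+\frac1{6\pi}\EE\arcsin\frac{3-v}{7+v},\\
\nu(f_4)&=\EE[(\Phi\bar\Phi)(\xi_0)\,(\Phi\bar\Phi)(\xi_1)]=\frac1{36}\EE\Big(1-\frac{(1-v)(1-v')}4\Big)^{-1/2}.
\end{align*}
In the second line the symmetry $\zeta\mapsto-\zeta$ was used to replace $\Phi(\xi_2)$ by $1/2$. The first integrand is convex in $v\in[\frac13,\frac12]$, and the second is convex in $(1-v)(1-v')\in[\frac14,\frac49]$. Bounding below by Jensen's inequality and above by the chord, we get
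$$
0.10187\le\nu(f_3)\le0.10190,\qquad0.02889\le\nu(f_4)\le0.02891.
$$
This proves all the claims about means. Also $f_2+f_3\le2g(0)<0.65$ and $\|f_4\|^2\le g_*\nu(f_4)<0.073^2$.

\paragraph{Pointwise bounds.}
We have $f=f_1+g+\bar\Phi\,(g+\tilde g)$. For $|x|\le2$, expanding $e^{-x^2y^2/14}$ gives an alternating series for $g(x)$, and hence the values below to within $10^{-4}$. The bounds on $f$ then follow by taking the extreme values of $a$ and $\gamma$ in~\eqref{eq:mixture}.
\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccc}
$x$&$-2$&$-1.5$&$-1$&$-0.5$&$0$&$0.5$&$1$&$1.5$&$2$\\\hline
$g$&.2078&.2503&.2868&.3116&.3205&.3116&.2868&.2503&.2078\\
$f\ge$&.739&.877&.979&1.026&1.025&1.002&.985&.982&.987\\
$f\le$&.758&.892&.988&1.031&1.026&1.004&.988&.984&.989
\end{tabular}
\end{center}
To interpolate, use $|(e^{-ax^2})''|\le2a$, $\varphi\le0.399$ and $|x|\varphi(x)\le0.242$. They give
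$$
|g'|\le0.072|x|,\quad|g''|\le0.072,\quad|\tilde g'|\le0.036|x|+0.051,\quad|\tilde g''|\le0.075.
$$
Since $g+\tilde g\le\frac12$, the five terms of
$$
f''=f_1''+g''+x\varphi\,(g+\tilde g)-2\varphi\,(g+\tilde g)'+\bar\Phi\,(g+\tilde g)''
$$
are at most $0.035$, $0.072$, $0.121$, $0.094$ and $0.147$ in absolute value. So $|f''|\le0.48$, and between consecutive points of the table $f$ is within $0.015$ of its linear interpolation.

For $x\le-2$ we have $0\le f\le f_1(-2)+2g(2)+g_*<1$. For $x\ge2$, the function $1-f_1-g=\PP(Z_1>x/\sqrt7,\ Z_2<-x/\sqrt7)$ is nonnegative, decreasing and at most $0.018$, while $0\le\bar\Phi\,(g+\tilde g)\le0.012$.

Thus $f\le1.046$ everywhere. Moreover $|f-1|$ is at most $0.046$ on $[-1,\infty)$, at most $0.138$ on $[-1.5,-1]$, at most $0.276$ on $[-2,-1.5]$, and at most $1$ on $(-\infty,-2]$. Since $\nu((-\infty,x])=\Phi(x)^2$, we conclude that
$$
\|f-\nu(f)\|^2\le\|f-1\|^2\le0.046^2+0.021\cdot0.138^2+0.004\cdot0.276^2+0.00052<0.0034.
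$$
This completes the proof.\hfill$\square$

\end{document}
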